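# Quasiminimality of analytic subgroups of semiabelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the complex field by all analytic subgroups $\exp_G(L)$, where $G$ is a semiabelian variety and $L$ a linear subspace of its Lie algebra, both defined over $\bar{\mathbb Q}$. We prove that this structure is quasiminimal, and that its cover belongs to a class categorical in all uncountable cardinals. The main step is a proof of the Exponential-Algebraic Closedness conjecture for the varieties $L\times W$, with $W\subseteq G$ an arbitrary complex subvariety.

## 1 Introduction

**1.1** Let $G$ be a complex semiabelian variety, $\exp_G:\mathfrak g\to G$ its universal cover and $L\subseteq\mathfrak g$ a linear subspace. We study expansions of the complex field by the subgroups $\exp_G(L)$. They define the multivalued powers $w\mapsto w^\alpha$, the correspondences $\{(e^z,\wp(z))\}$ and, in general, the relations $\sum_j\alpha_j\int^{x_j}\omega_j=0$ between abelian integrals of the first and third kind.

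**1.2** A structure is *quasiminimal* if every definable subset of it is countable or cocountable. Zilber conjectured this for $(\mathbb C,+,\cdot,\exp)$. Bays and Kirby [BK] reduced the conjecture to Exponential-Algebraic Closedness (EAC), which says that free rotund subvarieties of $\mathfrak g\times G$ meet the graph of $\exp_G$. See [Z2] for tori and [AKM] for the semiabelian conjecture. They also built quasiminimal pseudo-analytic models of analytic correspondences.

For tori and for abelian varieties, EAC is known for varieties dominating $\mathfrak g$ [BM], [AKM]. Extending [Z1], Gallinaro proved it for products $L\times W$ in tori [G1] and in abelian varieties [G2]. Gallinaro and Kirby [GK] deduced that the complex powers are quasiminimal. Correspondences between two elliptic curves have been studied by A. Dmitrieva.

To our knowledge both questions, EAC for $L\times W$ and quasiminimality, were open for groups having both a toric and an abelian part. We answer both positively for all $G$ and $L$ defined over $\bar{\mathbb Q}$, non-split extensions included (3.4 and 4.10), and deduce categoricity (5.3). The proof also covers $\{(e^z,\wp_\Lambda(z))\}$ for every lattice with $2\pi i\notin\mathbb Q\Lambda$, and recovers the theorems of [G1] and [GK].

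**1.3** The presentation of the cover by primitives and the passage to categoricity follow Zilber's paper [Z3]. There a cover is locally definable in an o-minimal structure. This controls the projections of loci, hence gives $\aleph_0$-homogeneity over closed sets, and [BHHKK] then gives categoricity. The loci of [Z3] are pulled back from algebraic varieties. Ours are also cut by linear equations on the cover, so the projection property becomes an existence theorem. We prove it by cutting a variety into infinitely many cells which form one definable family. O-minimality then shows that volume cannot escape to infinity.

Reducing to "real" subspaces by a tropical degeneration is Gallinaro's idea [G1]. Combining an open map with a dense subgroup is as in [K2]. The predimension and the use of Kummer theory follow [Z2] and [BK].

**1.4** We do not prove Zilber's conjecture, and we do not treat all complex $L$. The proof needs condition 2.2(iii) on periods, which over $\bar{\mathbb Q}$ is a theorem of Wüstholz. It fails for the Tate uniformisation; see 3.5.

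## 2 Preliminaries

**2.1** Groups are written additively. We write $\Lambda=\ker\exp_G$ for the group of *periods*, and $\mathfrak b,\mathfrak n$ for the Lie algebras of connected algebraic subgroups $B,N$. Such subspaces of $\mathfrak g$ are called *algebraic*. A subspace is *free* if it lies in no proper algebraic subspace. Tangent spaces of subvarieties of $G$ are identified with subspaces of $\mathfrak g$.

**2.2 Admissible families.** Fix a countable field $k\subset\mathbb C$ and a countable family $\mathcal S$ of semiabelian varieties, with identifications $\mathfrak g\cong\mathbb C^n$. We assume throughout that:

(i) $\mathcal S$ contains $\mathbb G_m$ and is closed, up to isomorphism, under products, connected subgroups and quotients by them;

(ii) differentials of homomorphisms between members of $\mathcal S$ are defined over $k$;

(iii) a period lying in a $k$-subspace of $\mathfrak g$ lies in an algebraic subspace contained in that $k$-subspace.

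Here a *$k$-subspace* is a complex subspace defined over $k$.

**2.3 Examples.**

1. $k=\bar{\mathbb Q}$, and $\mathcal S$ consists of all semiabelian varieties over $\bar{\mathbb Q}$. Condition (iii) is a case of the analytic subgroup theorem ([W], [HW, Ch. 6]): if $u$ lies in a $\bar{\mathbb Q}$-subspace and $\exp u\in G(\bar{\mathbb Q})$, then $u$ lies in an algebraic subspace contained in it.

2. $\mathcal S$ consists of the tori, and $k$ is arbitrary. Each non-zero period spans an algebraic line.

3. $E=\mathbb C/\Lambda_E$ is any elliptic curve with $2\pi i\notin\mathbb Q\Lambda_E$, $k=\mathrm{End}(E)\otimes\mathbb Q$, and $\mathcal S$ is generated by $\mathbb G_m$ and $E$. If $(\omega_j)$ is a $k$-basis of $\mathbb Q\Lambda_E$, a period has the form $(2\pi i\,a,\sum_j\omega_jb_j)$ with $a$ integral and $b_j$ over $k$. The numbers $2\pi i,\omega_j$ are $k$-independent, so a $k$-subspace containing this period contains $(a,0)$ and each $(0,b_j)$.

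**2.4** The *hull* of an irreducible analytic germ $Z\subseteq\mathfrak g$ at $z$ is the least $B$ with $Z\subseteq z+\mathfrak b$. **Ax's theorem** ([Ax], [K1]) says that the Zariski closure of $\{(x,\exp x):x\in Z\}$ has dimension at least $\dim Z+\dim B$.

Let $k_0\supseteq k$ be a countable algebraically closed field over which all the data in 2.2 are defined. For irreducible $W\subseteq G$, let $t_W(B)$ be the generic fibre dimension of $W\to G/B$.

**2.5 Lemma.** *Let $L$ be a $k$-subspace and $w=\exp z$ a generic point of $W$ over a field of definition containing $k_0$. The germ $Z$ of $(z+L)\cap\exp^{-1}W$ at $z$ is smooth. If $B$ is its hull and $\langle Z\rangle$ the linear span of $Z-z$, then $\langle Z\rangle\subseteq L\cap\mathfrak b$ and*
$$\dim(L\cap T_wW)=\dim Z\le\dim\langle Z\rangle+t_W(B)-\dim B .$$

**Proof.** The map $\exp^{-1}W\to\mathfrak g/L$ has constant rank near $z$. The graph of $\exp$ on $Z$ lies in $(z+\langle Z\rangle)\times(W\cap(w+B))$, and the second factor has dimension $t_W(B)$. Apply Ax's theorem. □

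**2.6** In Section 3, *definable* refers to the o-minimal structure $\mathbb R_{\rm an}$. We use definable choice, analytic cell decomposition, uniform finiteness [DM], and two further facts.

(a) A definable function tending to $0$ as $u\to0^+$ is $O(u^\alpha)$ for some $\alpha>0$ [DM].

(b) In a definable family of subsets of a fixed ball of $\mathbb R^d$, $d\ge1$, the volume is at most a constant times the inradius. Indeed, a set lies within its inradius of its boundary, and the $\epsilon$-neighbourhood of the boundary has volume $O(\epsilon)$, uniformly in the family [YC, Ch. 5].

## 3 The analytic setting

**3.1** Let $T$ be the maximal torus of $G$, and $\mathfrak a$ the real span of the $r\in\mathrm{Lie}\,T$ with $2\pi i\,r\in\Lambda$. Let $\Lambda_{\mathbb R}$ be the real span of $\Lambda$ and $\mathfrak g_0=\Lambda_{\mathbb R}\cap i\Lambda_{\mathbb R}$. Counting dimensions gives
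$$\mathfrak g=\mathfrak g_0\oplus\mathfrak a\oplus i\mathfrak a,\qquad\Lambda_{\mathbb R}=\mathfrak g_0\oplus i\mathfrak a .$$
Let $q:\mathfrak g\to\mathfrak a\oplus i\mathfrak a$ be the complex linear projection and $p=\mathrm{Re}\,q:\mathfrak g\to\mathfrak a$. Thus $\ker p=\Lambda_{\mathbb R}$.

For a complex subspace $L$ we have $q(L)\subseteq p(L)\oplus ip(L)$. Call $L$ *real* if equality holds. In that case $L\cap\Lambda_{\mathbb R}$ spans $L$ over $\mathbb C$.

Write $\mathbb T$ for the topological closure of $\exp L$, and $\mathfrak t$ for its real Lie algebra.

**3.2 Lemma.** *Let $L$ be a free real $k$-subspace.*

*(i) No proper $k$-subspace contains $\mathfrak t$.*

*(ii) Let $Y_0\subseteq G$ be an algebraic variety. Suppose that a real analytic submanifold $P\subseteq\exp^{-1}Y_0$ projects diffeomorphically onto a non-empty open subset of a coset of $\mathfrak t/L$ in $\mathfrak g/L$. Then some irreducible subvariety $Y\subseteq Y_0$ satisfies $L+T_wY=\mathfrak g$ at its generic points.*

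**Proof.** (i) The closure of $\exp(L\cap\Lambda_{\mathbb R})$ is a subtorus of the compact torus $\Lambda_{\mathbb R}/\Lambda$. Its Lie algebra $\mathfrak t_0\subseteq\mathfrak t$ is therefore spanned by periods. By 2.2(iii), a $k$-subspace containing $\mathfrak t$ contains an algebraic subspace containing $\mathfrak t_0$. The latter contains $L$ because $L$ is real, and is $\mathfrak g$ because $L$ is free.

(ii) Let $E=\mathfrak t+i\mathfrak t$ and $z\in P$. Let $Z_0\subseteq z+E$ be the least complex analytic germ containing the germ of $P$ at $z$. It is irreducible, and $P$ meets its smooth locus. At such a point its tangent space maps onto $E/L$.

Let $Y$ be the Zariski closure of $\exp Z_0$, and $Z\supseteq Z_0$ an irreducible component of the germ $(z+E)\cap\exp^{-1}Y$. The image of $Z$ in $(z+E)/L$ has interior, so this projection is generically a submersion.

Let $B$ be the hull of $Z$. The $k$-subspace $\mathfrak b+L$ contains $E$, so equals $\mathfrak g$ by (i). In particular $E+\mathfrak b=\mathfrak g$, and Ax's theorem gives
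$$\dim Z\le\dim(E\cap\mathfrak b)+\dim Y-\dim B=\dim Y-\mathrm{codim}\,E .$$
Near a general point $z'\in Z$ the set $(z'+L)\cap\exp^{-1}Y$ lies in $Z$. Its dimension is thus $\dim Z-\dim E/L\le\dim Y-\mathrm{codim}\,L$. By semicontinuity of fibre dimension, $\exp^{-1}Y\to\mathfrak g/L$ is generically a submersion. □

**3.3 Proposition.** *Let $G\in\mathcal S$, and let $L$ be a free $k$-subspace of codimension $m$, cut out by linear forms $\ell_1,\dots,\ell_m$, regarded as invariant $1$-forms on $G$. Let $X$ be a smooth irreducible variety of dimension $m$ and $f:X\to G$ a morphism such that*
$$\Omega=f^*(\ell_1\wedge\dots\wedge\ell_m)\ne0 .$$
*Then $f(X)$ meets $\exp L$.*

**Proof.** We use induction on $m$; the case $m=0$ is trivial. Shrink $X$ so that it is affine and $\Omega$ has no zeros. The multivalued map $F=\log f \bmod L$ is then a local biholomorphism into $\mathfrak g/L$.

Choose a smooth projective compactification $\bar X$ whose boundary has simple normal crossings. Cover it by finitely many unit polydiscs, whose coordinates $t_1,\dots,t_m$ are rational functions and in which the boundary is a union of coordinate hyperplanes. We take each inside a slightly larger polydisc with the same properties.

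The map $X\to G/T$ extends to $\bar X$, and locally the toric coordinates of $f$ are monomials times units. So in each chart
$$\log f=\sum_ir_i\log t_i+g(t),\qquad\Omega=t^e\,u(t)\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_m}{t_m}.\tag{1}$$
Here $r_i\in\mathfrak a$, $2\pi i\,r_i\in\Lambda$, $e\in\mathbb N^m$, $g$ is holomorphic and $u$ is a unit. Note that $t\mapsto\exp(r_i\log t)$ is an algebraic cocharacter, so $\exp g$ is a rational map.

**Case A.** *In some chart there is $s\in\mathbb R_{\ge0}^m\setminus\{0\}$ with $\langle e,s\rangle=0$ and $\sum s_ir_i\in p(L)$.*

Let $I=\{i:s_i>0\}$. The determinant of the vectors $r_i+t_i\partial_ig$ in $\mathfrak g/L$ is $t^eu$. It is non-zero at points where exactly the $t_i$ with $i\in I$ vanish. Hence the $r_i$, $i\in I$, are independent modulo $L$. Let $T_I$ be the subtorus they generate, and $\bar L$ the image of $L$ in the Lie algebra of $G/T_I$. It is a free $k$-subspace of codimension $m-|I|$.

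Let $D$ be the algebraic component of $\{t_i=0:i\in I\}$ meeting our chart, and $f_I=f-\sum_{i\in I}\exp(r_i\log t_i)$. The rational map $f_I$ is regular at the generic point of $D$. By the same determinant, $f_I\bmod T_I$ satisfies on $D$ the hypothesis of the proposition for $\bar L$. By induction, every non-empty Zariski open subset of $D$ contains a point $x$ with $f_I(x)\in\exp L+T_I$.

Take the open subset so small that the following hold. There are local coordinates $(t_I,y)$ centred at $x$, the boundary near $x$ is $\prod_{i\in I}t_i=0$, the map $g_I=\log f_I$ is holomorphic, and
$$\Phi(\zeta,y)=\sum_{i\in I}r_i\zeta_i+g_I(0,y)\bmod L$$
is a local biholomorphism along $y=0$. By the choice of $x$ there is $\zeta^0$ with $\Phi(\zeta^0,0)\in(\Lambda+L)/L$.

Write $\sum s_ir_i=l+\kappa$ with $l\in L$ and $\kappa\in\Lambda_{\mathbb R}$. By Dirichlet's theorem there are $R_\nu\to\infty$ and $\lambda_\nu\in\Lambda$ with $R_\nu\kappa-\lambda_\nu\to0$. Substitute $\log t_i=\zeta_i-R_\nu s_i$ for $i\in I$. Then $F+\lambda_\nu$ converges to $\Phi$ uniformly near $(\zeta^0,0)$. For large $\nu$ it takes the value $\Phi(\zeta^0,0)$, and at such a point $f\in\exp L$.

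**Case B.** *There is no such $s$ in any chart.*

By homogeneity there is $c>0$ such that in every chart
$$\langle e,s\rangle+\mathrm{dist}\Big(\sum s_ir_i,\ p(L)\Big)\ge c|s|\qquad(s\in\mathbb R^m_{\ge0}).$$
For $s\in\mathbb N^m$ define the *cell* $C_s=\{-s_i-1\le\log|t_i|\le-s_i\text{ for all }i\}$. The cells of all charts are compact and cover $X$ up to measure zero.

The function $h=p(\log f)\bmod p(L)$ is single-valued, and equals $-\sum s_ir_i+O(1)$ on $C_s$. So, for each $M$,
$$\langle e,s\rangle\ge c|s|-O_M(1)\quad\text{whenever }C_s\text{ meets }\{|h|\le M\}.\tag{2}$$
Thus on $\{|h|\le M\}$ the form $\Omega$ decays exponentially in the coordinates $\log t_i$. All forms $f^*\ell$, $\ell\in\mathfrak g^*$, are bounded in these coordinates.

This gives a Stokes formula. Let $\beta$ be a smooth $(m-1)$-form supported in $\{|h|\le M\}$, with $\beta$ and $d\beta$ of polynomial growth in the coordinates $\log t_i$. Then
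$$\int_Xd(\beta\wedge\bar\Omega)=0=\int_Xd(\beta\wedge\Omega).\tag{3}$$
To see this, multiply by a translate of a fixed cutoff function of $\log\|\sigma\|$, where $\sigma$ is the section defining the boundary. Its differential is bounded, and by (2) the error term tends to $0$.

*Claim 1. $L$ is real.*

The components of $dh$ are the real parts of forms $\phi\circ q$, where $\phi$ is a real linear form on $\mathfrak a$ killing $p(L)$, extended $\mathbb C$-linearly. We may take a basis of these forms as $\ell_1,\dots,\ell_a$. If $L$ is not real, we may also take $\ell_{a+1}=\psi\circ q$ for some complex linear form $\psi$.

Put $v=\psi(p(\log f))$. It is single-valued and of linear growth, and $dv$ is $\frac12f^*\ell_{a+1}$ plus an antiholomorphic form. Let $\Omega'=\bigwedge_{j\ne a+1}f^*\ell_j$, and let $\chi\ge0$ be smooth and compactly supported with $\chi(h)\not\equiv0$. The form $d\chi(h)$ is a combination of $f^*\ell_j$ and $f^*\bar\ell_j$, $j\le a$. Therefore
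$$d\big(v\,\chi(h)\,\Omega'\wedge\bar\Omega\big)=\pm\tfrac12\chi(h)\,\Omega\wedge\bar\Omega ,$$
contradicting (3). Claim proved.

Put $\mathfrak h=\mathfrak t/L$, which is non-zero by 3.2(i). Let $\rho:X\to G/\mathbb T$ be induced by $f$. Note that $h$ factors through $\rho$. Let $\mu=|\Omega\wedge\bar\Omega|$, the pullback of Lebesgue measure under $F$.

*Claim 2. $\rho_*\mu$ is a non-zero Haar measure.*

It is non-zero, and locally finite by (2). Let $\varphi$ be a smooth compactly supported function on $G/\mathbb T$, and $\xi$ a constant real vector field on $\mathfrak g/L$. Pull back the identity $(\partial_\xi\varphi)\,\mathrm{vol}=d(\varphi\,\iota_\xi\mathrm{vol})$ by $F$. The pullback of $\varphi\,\iota_\xi\mathrm{vol}$ is a sum of two forms of the kinds in (3). Hence $\int\partial_\xi\varphi\;d\rho_*\mu=0$. Claim proved.

Now we put the cells of a chart into one definable family. Let $\Delta=\{\zeta\in\mathbb C^m:-1\le\mathrm{Re}\,\zeta_i\le0,\ |\mathrm{Im}\,\zeta_i|\le\pi\}$. For $\tau\in[0,1]^m$ and $\zeta\in\Delta$ set
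$$\tilde F_\tau(\zeta)=\sum_ir_i\zeta_i+g\big(\tau_1\exp\zeta_1,\dots,\tau_m\exp\zeta_m\big),\qquad F_\tau=\tilde F_\tau\bmod L .$$
For $\tau_i=\exp(-s_i)$ this is, up to translation, the map $F$ on $C_s$. Let $R(\tau)$ be the largest radius of a ball of a coset of $\mathfrak h$ contained in $F_\tau(\Delta)$. The function $R$ is definable and bounded, and is upper semicontinuous by compactness.

*Claim 3. $R(\tau)\le C(\tau^e)^\alpha$ for some $C,\alpha>0$.*

Suppose first that $\tau^e=0$. The map $\exp\tilde F_\tau$ is an algebraic function of the $\exp\zeta_i$, since the $t_i$ and $\exp g$ are rational. So it is the restriction to an open set of a rational map from an irreducible $m$-dimensional variety. Let $Y_0$ be the Zariski closure of the image, so that $\dim Y_0\le m$.

By (1) the Jacobian of $F_\tau$ vanishes identically. Hence no subvariety $Y\subseteq Y_0$ has $L+T_wY=\mathfrak g$ generically. If $R(\tau)>0$, definable choice and analytic cell decomposition give a manifold $P\subseteq\tilde F_\tau(\Delta)$ as in 3.2(ii), a contradiction. So $R(\tau)=0$.

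By semicontinuity, the definable function $\sup\{R(\tau):\tau^e\le u\}$ (with $\sup\emptyset=0$) tends to $0$ with $u$. Apply 2.6(a). Claim proved.

Let $B_\epsilon$ be the ball of small radius $\epsilon$ about $0$ in $G/\mathbb T$, and $b=\dim_{\mathbb R}G/\mathbb T$. The sets $F_\tau(\Delta)$ are uniformly bounded, and $(\mathfrak t+\Lambda)/\mathfrak t$ is discrete. So $F$ maps $C_s\cap\rho^{-1}B_\epsilon$ into the $\epsilon$-neighbourhoods of a bounded number of cosets of $\mathfrak h$. Its fibres on $C_s$ are finite of bounded size. By Fubini's theorem, 2.6(b), Claim 3 and (2),
$$\mu(C_s\cap\rho^{-1}B_\epsilon)\le C'\exp(-\alpha c|s|)\,\epsilon^b ,$$
with $C'$ independent of $s$ and $\epsilon$.

By Claim 2, $\mu(\rho^{-1}B_\epsilon)=\gamma\epsilon^b$ with $\gamma>0$. The bounds above are summable in $s$, so one finite union of cells meets $\rho^{-1}B_\epsilon$ for all small $\epsilon$. By compactness there is $x\in X$ with $f(x)\in\mathbb T$. Finally, $F$ is open at $x$ and $\Lambda+L$ is dense in $\exp^{-1}\mathbb T$. So $f(x')\in\exp L$ for some $x'$ near $x$. □

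**3.4 Theorem.** *Let $G\in\mathcal S$, let $L$ be a free $k$-subspace, and let $W\subseteq G$ be an irreducible complex subvariety. Suppose that $L\times W$ is rotund, that is, for every quotient $\pi:G\to G/B$,*
$$\dim d\pi(L)+\dim\pi(W)\ge\dim G/B .$$
*Then every coset of $\exp L$ meets $W$ in a Zariski dense subset.*

**Proof.** Translating $W$, we need only treat $\exp L$ itself. By 2.5 and rotundity, at a generic $w\in W$,
$$\dim(L\cap T_wW)\le\dim(L\cap\mathfrak b)+t_W(B)-\dim B\le\dim L+\dim W-\dim G .$$
Thus $L+T_wW=\mathfrak g$. Any non-empty Zariski open subset of $W$ contains a smooth irreducible locally closed $X$ through $w$ with $L\oplus T_wX=\mathfrak g$. Apply 3.3. □

**3.5 Remark.** The theorem is false without 2.2(iii). Let $E=\mathbb C/\Lambda_E$ with $2\pi i\in\Lambda_E$, and $G=\mathbb G_m\times E\times\mathbb G_m$. Take $L=\{z_1=z_2\}$ and $W=\{(1,x,\wp(x))\}$. On $\exp L$, the equation $w_1=1$ forces $x=0$, which is the pole of $\wp$. This does not contradict EAC, since $W$ lies in a proper subgroup.

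## 4 Loci and homogeneity

**4.1 Definition.** For a $k$-vector subspace $H\subseteq\mathbb C$, let $F_H$ be the algebraic closure of the field generated over $k_0$ by all $\exp_G(v)$, $G\in\mathcal S$, $v\in H^n$. A *primitive over $H$* is a set
$$(v+L)\cap\exp_G^{-1}W,$$
with $v\in H^n$, $L$ a $k$-subspace and $W\subseteq G$ Zariski closed over $F_H$.

Call $H$ *closed* if it contains the coordinates of all isolated points of primitives over $H$. In that case $\exp_G^{-1}G(F_H)=H^n$. Let $\mathrm{cl}(A)$ be the least closed set containing $A$. This operator has finite character and takes countable sets to countable sets.

Let $\mathbb U$ be the structure with universe $\mathbb C$ whose relations are the primitives over $H_0=\mathrm{cl}(\emptyset)$.

**4.2** The structure $\mathbb U$ interprets the complex field, with $\mathbb C^\times$ the quotient of $\mathbb U$ under $\exp_{\mathbb G_m}$. It also interprets the maps $\exp_G$, and hence the subgroups $\exp_GL$ for all $k$-subspaces $L$. Indeed the relevant graphs pull back to Boolean combinations of primitives. Primitives over a closed $H$ are definable with parameters in $H$.

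**4.3 Definition.** Fix a countable closed $H$. A *point* is an element $z\in\mathfrak g$ together with its group $G\in\mathcal S$. Elements of $\mathbb U$ are regarded as points for $\mathbb G_m$. An *extension* of $z$ is a point $(z,y)$ for a product group.

Let $L(z)$ be the least $k$-subspace with $z\in L(z)+H^n$. Let $G(z)$ be the least connected subgroup whose Lie algebra contains $L(z)$, and $W(z)$ the Zariski locus of $\exp z$ over $F_H$. Then $W(z)$ lies in a coset of $G(z)$, and in no coset of a smaller group. Put
$$\delta(z)=\dim L(z)+\dim W(z)-\dim G(z).$$
This number is unchanged by translation by $H^n$, by division by integers, by homomorphisms with finite kernel, and by adjoining a homomorphic image of $z$.

Given $z$ and $y$, let $L'$ and $\mathfrak n$ be the kernels of the projections of $L(z,y)$ and $\mathrm{Lie}\,G(z,y)$ to the first factor. Let $W'$ be the locus of $\exp y$ over the algebraic closure of $F_H(\exp z)$. Then $L'\subseteq\mathfrak n$ and $W'$ lies in a coset of $N$. Intersecting inside $y+\mathfrak n$, we get
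$$\delta(z,y)-\delta(z)=\dim L'+\dim W'-\dim N\le\dim_y\big((y+L')\cap\exp^{-1}W'\big).\tag{4}$$
In particular $\delta(z,y)\le\delta(z)$ if the coordinates of $y$ lie in the $k$-span of $H$ and the coordinates of $z$. Also $\delta(z,b)\le\delta(z)+1$ for $b\in\mathbb U$, and equality means that $L'=\mathbb C$ and $W'=\mathbb G_m$.

Call $x$ *reduced* if $x\in L(x)$ and $G(x)=G$. Every point becomes reduced after a translation by $H^n$ and a change of group. For reduced $x$, with image $x_B$ in $\mathfrak g/\mathfrak b$,
$$\delta(x)-\delta(x_B)=\dim(L(x)\cap\mathfrak b)+t_{W(x)}(B)-\dim B.\tag{5}$$

**4.4 Lemma.** *Let $x$ be reduced, $L=L(x)$, $W=W(x)$ and $w=\exp x$.*

*(i) $\delta(x)\ge1$ unless $G=0$.*

*(ii) $L+T_wW=\mathfrak g$, and the germ $Z$ of $L\cap\exp^{-1}W$ at $x$ has $\langle Z\rangle=L$.*

*(iii) If $\delta(x_B)\ge\delta(x)$ for all $B\subseteq N$, then $L\cap\mathfrak n\cap T_wW=0$.*

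**Proof.** We use induction on $\dim G$. If $G\ne0$ then $x\notin H^n$, so $\dim Z\ge1$ since $H$ is closed. The hull $B$ of $Z$ is non-zero, and 2.5 and (5) give
$$1\le\dim Z\le\dim\langle Z\rangle+t_W(B)-\dim B\le\delta(x)-\delta(x_B)\le\delta(x).$$
This is (i). Since $\dim Z\ge\delta(x)$ by (4), the last three inequalities are equalities. Hence $\delta(x_B)=0$, so $B=G$, and (ii) follows.

For (iii) apply 2.5 to $L\cap\mathfrak n$. The hull $B$ now lies in $N$, so the intersection has dimension at most $\delta(x)-\delta(x_B)\le0$. □

By (i) we can define $d(z)$ as the least value of $\delta$ on extensions of $z$. Call $z$ *strong* if $\delta(z)=d(z)$.

**4.5 Lemma.** *For $b\in\mathbb U$ we have $d(z,b)=d(z)$ if $b\in\mathrm{cl}(Hz)$, and $d(z,b)=d(z)+1$ otherwise.*

**Proof.** By 4.3 the difference is $0$ or $1$. Suppose it is $0$, and take an extension $x$ of $(z,b)$ with $\delta(x)=d(z)$. Make it reduced, and let $\mathfrak n$ be the kernel of the projection to the factor of $z$. By 4.4(iii), $x$ is isolated in $(x+(L(x)\cap\mathfrak n))\cap\exp^{-1}W(x)$. This is a primitive over $\mathrm{cl}(Hz)$, so $b\in\mathrm{cl}(Hz)$.

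Conversely, an element of $\mathrm{cl}(Hz)$ is reached in finitely many steps. Each step adjoins either a point with coordinates in the span of $H$ and the previous ones, or an isolated point of a primitive whose parameters have already been adjoined. By (4) neither step increases $\delta$. Starting from an extension of $z$ with $\delta=d(z)$, we obtain $d(z,b)\le d(z)$. □

**4.6 Definition.** Let $\sigma:H\to H'$ be an *isomorphism* of countable closed sets. By this we mean a $k$-linear bijection fixing $H_0$, together with a field isomorphism $F_H\to F_{H'}$ over $k_0$ which commutes with all $\exp_G$. Points denoted $a,y$ below are considered over $H'$.

Write $z\sim a$ if, for all $k$-subspaces $L$, all $v\in H^n$ and all $M\ge1$,
$$z\in v+L\iff a\in\sigma v+L,\qquad\text{and}\qquad W(a/M)=\sigma W(z/M).$$
This relation is compatible with the operations listed in 4.3.

Call a reduced $x$ *normal* if $[M]^{-1}W(x)$ is irreducible for all $M$. By [BGH, Theorem 1.1], for an irreducible subvariety of $G$ lying in no coset of a proper subgroup, the number of components of its preimage under $[M]$ is bounded. So, for reduced $x$, some $x/M$ is normal.

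For reduced $x$, choose a non-empty Zariski open $W^\circ\subseteq W(x)$ over $F_H$ which is smooth, and at whose points both assertions of 4.4(ii) hold. The second refers to the germ of $(z+L)\cap\exp^{-1}W$ at any logarithm $z$ of the point.

Such a set exists because both conditions are algebraic. Indeed, take rational vector fields forming a basis of $L\cap T_wW$. These are $L$-valued rational functions, and $\langle Z\rangle$ is spanned by their values and those of their iterated derivatives along each other. For the same reason, both assertions hold on $\sigma W^\circ$.

**4.7 Lemma.** *Let $x$ be normal. If $y\in L(x)$, $\exp y\in\sigma W^\circ$ and $\delta(y)\ge\delta(x)$, then $x\sim y$.*

**Proof.** The germ $Z$ of $L(x)\cap\exp^{-1}\sigma W(x)$ at $y$ is smooth of dimension $\delta(x)$. It contains the germ of $(y+L(y))\cap\exp^{-1}W(y)$, whose dimension is at least $\delta(y)$ by (4). So the two germs coincide, and $L(y)\supseteq\langle Z\rangle=L(x)$.

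Hence $L(y)=L(x)$ and $G(y)=G$. Now $\delta(y)\ge\delta(x)$ forces $W(y)=\sigma W(x)$. Normality gives the same for the division points. □

**4.8 Proposition** (The projection of a locus). *Let $z\sim a$ be strong, and let $x$ be an extension of $z$ with $\delta(x)=\delta(z)$. Then $a$ has an extension $y$ with $x\sim y$.*

**Proof.** We may assume that $x$ is normal, with group $G$. Let $N$ be the identity component of the kernel of the projection to the group of $z$. Passing through the induced isogeny, we may assume that $z=x_N$. We seek $y$ with $x\sim y$ and $y_N=a$. Put $L=L(x)$ and $L'=L\cap\mathfrak n$, and let $\mathfrak b\subseteq\mathfrak n$ be the least algebraic subspace containing $L'$.

The projection $L(x_B)\to L(z)$ is bijective. Let $a'\in L(x_B)$ be the lift of $a$. Then $L(a')=L(x_B)$, so $a'$ is reduced. Since $z$ is strong,
$$0\le\delta(x_B)-\delta(z)=\dim W(x_B)-\dim W(z)-\dim N/B .$$
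So $W(x_B)$ is the full preimage of $W(z)$, and $\delta(x_B)=\delta(z)$. The same holds for $a'$ over $a$, and for all division points. Thus $x_B\sim a'$ and both are strong. Replacing $N$ by $B$, we may assume that $L'$ is free in $\mathfrak n$.

By 4.4(iii) and (5), $L'\oplus(T_wW(x)\cap\mathfrak n)=\mathfrak n$ at the generic point. Shrink $W^\circ$ so that this holds everywhere on it and its projection to $G/N$ has constant rank.

The point $\exp a$ is generic in $\sigma W(z)$, so the fibre of $\sigma W^\circ$ over it is non-empty. Let $X$ be a component of this fibre, and choose $y_0\in L$ over $a$. The morphism $X\to N$, $w\mapsto w-\exp y_0$, satisfies the hypothesis of 3.3 for $L'$. We obtain $y\in y_0+L'$ with $\exp y\in\sigma W^\circ$. As $a$ is strong, $\delta(y)\ge\delta(a)=\delta(x)$. Apply 4.7. □

**4.9 Corollary.** *If $z\sim a$ are strong, then the map extending $\sigma$ which sends the coordinates of $z$ to those of $a$ preserves all $L_{\infty,\omega}$-formulas of $\mathbb U$.*

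**Proof.** We show that such pairs form a back-and-forth system. Let $b\in\mathbb U$. If $d(z,b)=\delta(z)$, apply 4.8 to an extension of $(z,b)$ on which this value is attained. Otherwise $(z,b)$ is strong and $\delta(z,b)=\delta(z)+1$. Choose $b'$ outside the countable set $\mathrm{cl}(H'a)$. By 4.5 the same holds for $(a,b')$. The loci of these two points, and of their division points, are the old loci multiplied by $\mathbb C$ and $\mathbb G_m$. So $(z,b)\sim(a,b')$.

It remains to check atomic formulas. Let $z'$ be any point whose coordinates are taken from $H$ and from those of $z$. Then $\delta(z,z')=\delta(z)$, and 4.8 gives $(z,z')\sim(a,a')$. Linear relations are preserved, so $a'$ is the corresponding tuple. Hence $z'$ and $a'$ lie in the same primitives over $H_0$. □

**4.10 Theorem.** *The structure $\mathbb U$ is quasiminimal. So is the complex field expanded by the subgroups $\exp_GL$, for all $G\in\mathcal S$ and all $k$-subspaces $L$. This holds in particular for the family of all semiabelian varieties and subspaces defined over $\bar{\mathbb Q}$.*

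**Proof.** Let a countable closed $H$ contain the parameters of a formula. Any two elements outside $H$ are strong and $\sim$-equivalent for $\sigma=\mathrm{id}$. By 4.9 the formula does not distinguish them. The second statement follows by 4.2. □

## 5 Categoricity

**5.1** Let $\mathbb U^*$ be the expansion of $\mathbb U$ by a predicate for each $L_{\infty,\omega}$-type of a finite tuple. Below, $\mathrm{tp}$ is the quantifier-free type in $\mathbb U^*$. The language is countable: by 4.9 and 4.6, a type is determined by the locus of one normal point over $H_0$ and finitely many further data from countable sets.

By 4.5, $\mathrm{cl}$ satisfies exchange, and $d(\bar b)$ is the $\mathrm{cl}$-dimension of a tuple $\bar b$ over $H$.

Following [BHHKK], a structure with a pregeometry is a *quasiminimal pregeometry structure* if:

QM1. Whether $b\in\mathrm{cl}(\bar c)$ depends only on $\mathrm{tp}(b\bar c)$.

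QM2. The dimension is infinite.

QM3. Finite sets have countable closure.

QM4. If $H,H'$ are countable closed sets, enumerated with $\mathrm{tp}(H)=\mathrm{tp}(H')$, and $b\notin H$, $b'\notin H'$, then $\mathrm{tp}(Hb)=\mathrm{tp}(H'b')$.

QM5. If $H,H'$ are as in QM4 or empty, $\mathrm{tp}(H\bar c)=\mathrm{tp}(H'\bar c')$ and $b\in\mathrm{cl}(H\bar c)$, then $\mathrm{tp}(H\bar cb)=\mathrm{tp}(H'\bar c'b')$ for some $b'$.

**5.2 Proposition.** *$(\mathbb U^*,\mathrm{cl})$ is a quasiminimal pregeometry structure.*

**Proof.** Over $H_0$ the function $\delta$, and hence $d$, is $L_{\infty,\omega}$-definable. So QM1 follows from 4.5. QM2 and QM3 hold because countable sets have countable closure.

Enumerations with $\mathrm{tp}(H)=\mathrm{tp}(H')$ define an isomorphism $\sigma$ in the sense of 4.6. Thus QM4 follows from 4.9.

QM5 over the empty set is a general property of $L_{\infty,\omega}$-types. Over closed sets, choose by 4.5 an extension $x$ of $(\bar c,b)$ with $\delta(x)=d(\bar c)$. Choose $v$ and $M$ so that $x_1=(x-v)/M$ is normal. The statement that $\bar c$ has an extension $x$ with
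$$(x-v)/M\in L(x_1)\quad\text{and}\quad\exp\big((x-v)/M\big)\in W^\circ$$
is first-order over $H$. So $\bar c'$ has an extension $y$ satisfying its image under $\sigma$.

By QM1, $\delta(y)\ge d(\bar c')=d(\bar c)=\delta(x)$. Hence $x\sim y$ by 4.7, and $y$ is strong because $\delta(y)=d(\bar c')$. By 4.9, the coordinate of $y$ corresponding to $b$ is the required $b'$. □

**5.3 Theorem.** *For every admissible family, $\mathbb U^*$ is the unique model of cardinality continuum of an $L_{\omega_1,\omega}(Q)$-sentence which is categorical in all uncountable cardinals.*

**Proof.** By [BHHKK, Theorem 2.3], the class generated by a quasiminimal pregeometry structure in a countable language is axiomatised by such a sentence, and has exactly one model in each uncountable cardinality. Apply this to 5.2. □
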